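\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\FN}{F_N}
\newcommand{\R}{\mathbb R}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\inv}{^{-1}}
\newcommand{\iq}{\mathrm{ind}_{\CQ}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cyl}{Cyl}
\def\bar{\overline}
\def\hat{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmiq}{Theorem~\ref{thm:iq}}
\newtheorem*{thmsi}{Theorem~\ref{thm:si}}

\numberwithin{equation}{section}

\begin{document}

\title{Cutting finite branches: a short proof of the $\CQ$-index
inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be an $\R$-tree with dense orbits in the boundary of the Outer
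Space of $\FN$. Coulbois and Hilion proved that the $\CQ$-index of $T$
is at most $2N-2$. We give a short proof of this inequality, and of
its counterpart for systems of isometries, which needs neither the
compact heart of $T$ nor the iteration of the Rips Machine. An
averaging argument shows that almost every point has at most two
infinite branches. Cutting off the finite branches at finitely many
such points then reduces the inequality to a count of edges in a
finite graph.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\FN$ be the free group of rank $N\geq 2$. The points of
compactified Outer Space are represented by $\R$-trees with a minimal,
very small, isometric action of $\FN$. When such a tree $T$ has dense
orbits, Levitt and Lustig \cite{ll} constructed an equivariant map
$\CQ$ from $\partial\FN$ onto $\hat T=\bar T\cup\partial T$, the union
of the metric completion of $T$ and of its boundary. The fibres of
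$\CQ$ make up the dual lamination of $T$, and the $\CQ$-index $\iq(T)$
counts, orbit by orbit, the excess of these fibres over two points
(see Section~\ref{sec:Qindex}). For a tree dual to a foliated surface,
it counts the extra prongs of the singularities.

The purpose of this article is to give a short proof of the main
theorem of Coulbois and Hilion \cite[Theorem~5.3]{ch}:

\begin{thmiq}
If the action of $\FN$ on the $\R$-tree $T$ is isometric, minimal and
very small, and has dense orbits, then
\[
\iq(T)\leq 2N-2.
\]
\end{thmiq}

Point stabilizers are allowed. The only results about $T$ that we
quote are the basic properties of $\CQ$ listed in
Proposition~\ref{prop:Q}. We do not treat the case of equality, which
is the subject of further results in \cite{ch}.

Theorem~\ref{thm:iq} is used in the description of the boundary of the
free factor complex \cite{br}, and to bound the fibres of
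Cannon--Thurston maps of free-by-cyclic groups \cite{kl}.

\subsection{Earlier work}

The ends of the orbits of a system of isometries on a finite tree were
studied by Gaboriau \cite{gab}. To reach all trees $T$, Coulbois and
Hilion encode $T$ by a system of isometries on its compact heart,
using \cite{heart}. They extend the Rips Machine to compact forests,
run it infinitely many times, and form the inverse limit of the
resulting graphs. They then show that the limit set has finitely many
non-degenerate components. These components require a separate
analysis, by approximation with finite trees and an inequality of
Gaboriau, Levitt and Paulin \cite{glp}.

Guirardel and Horbez \cite{gh} carried the pruning process over to
free products. They show that only finitely many orbits of points have
three or more preimages, and do not pursue the numerical bound.
Recently Bhattacharyya, Halder, Lazarovich and Mj \cite{bhlm} proved
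directly that many Cannon--Thurston maps are uniformly finite-to-one.
Their argument takes place in a hyperbolic tree of spaces or bundle,
and does not address the index. We know of no proof of
Theorem~\ref{thm:iq} other than that of \cite{ch}.

\subsection{Systems of isometries}

As in \cite{ch}, the inequality comes from a statement about systems
of isometries.

\begin{thmsi}
Let $S$ be a system of isometries with independent generators on a
separable forest, and let $\Gamma$ be its graph. Then
$i(S)\leq i(\Gamma)$.
\end{thmsi}

For compact forests this is \cite[Theorem~2.2]{ch}. Here the forest
need not be compact, and the domains of the isometries need not be
closed. This is why the compact heart can be dispensed with: the whole
of $\bar T$ serves as the forest, and the generators are independent
simply because $\CQ$ is continuous.

The proof has two steps. Call a generator an exit at a point $x$ if it
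begins an infinite reduced word defined at $x$. The index adds up the
exits in excess of two. In Section~\ref{sec:generic} we show that
almost every point of a segment has at most two exits. In
Section~\ref{sec:count} we take any finite set of points that
contribute to the index, and separate them by points $z$ with at most
two exits. We cut the forest at the finitely many points that lie on
the finite branches issuing from the points $z$. This does not
increase the index of the graph, and it leaves at most two bands over
each $z$. The inequality can then be read off, one vertex at a time.
There is no limit graph, and the topology of the limit set plays no
role, so surface, Levitt and mixed type are handled together.

Several ingredients are borrowed. The first step uses the trifurcation
count of Burton and Keane \cite{bk} and the mass transport principle
(see \cite{blps}), and it is in the spirit of Adams' theorem on the
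ends of amenable treed equivalence relations \cite{adams}. The idea of
passing from points to short segments to make orbits finite comes from
\cite{glp}. In the second step, Lemma~\ref{lem:onecut} is a one-point
version of the splitting moves in \cite[Proposition~3.2]{ch}, and
inequality~\eqref{eq:local} is a variant of the count in
\cite[Lemma~4.5]{ch}. The domains in Section~\ref{sec:treesystem} are
modelled on those of \cite{heart}. What we need of all these is proved
below.

\section{Systems of isometries}\label{sec:si}

\subsection{Definitions}

A \textbf{separable forest} $F$ is a disjoint union of finitely many
separable $\R$-trees. A \textbf{branch point} is a point whose removal
cuts its tree into at least three components. There are only countably
many, since each is the centre of a tripod with endpoints in a fixed
countable dense set.

A \textbf{system of isometries} $S=(F,A)$ is given by such a forest
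and a finite family $A$ of isometries between non-empty convex subsets
of its trees. We treat the elements of $A$ and their inverses as
$2\,\#A$ distinct \textbf{letters}, and let them act on the right. The
\textbf{graph} $\Gamma$ of $S$ has one vertex for each tree of $F$,
and for each $a\in A$ an edge from the tree containing the domain
$\dom(a)$ to the tree containing the range.

Throughout, \textbf{word} means reduced word. A finite word
$u=a_1\cdots a_n$ is \textbf{defined} at $x$ if
$xu=(\cdots(xa_1)\cdots)a_n$ makes sense. The set of such $x$ is
convex (for $n\geq1$), and $u$ is an isometry on it. An infinite word
is defined at $x$ if all its prefixes are. The system has
\textbf{independent generators} if no infinite word is defined at two
distinct points. For compact forests and domains, this is the
definition used in \cite{heart,ch}.

\subsection{Index of a graph}

If $\Delta$ is a finite graph whose vertices all have valence at least
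two, its \textbf{index} is
\begin{equation}\label{eq:graphindex}
i(\Delta)=\sum_{C}(\val(C)-2)
=\#\{\text{oriented edges}\}-2\,\#\{\text{vertices}\}.
\end{equation}
The index of an arbitrary finite graph $\Gamma$ is that of its largest
subgraph $\Delta$ of this kind. Clearly any other such subgraph has
index at most $i(\Gamma)$.

\subsection{Index of a system of isometries}

A letter $a$ is an \textbf{exit} at $x$ if some infinite word
beginning with $a$ is defined at $x$. Let $e(x)$ be the number of
exits at $x$. The \textbf{limit set} and the \textbf{index} of $S$ are
\[
\Omega=\{x\in F\mid e(x)\geq 2\},\qquad
i(S)=\sum_{x\in\Omega}(e(x)-2).
\]
For $x\in\Omega$ and a letter $a$ defined at $x$,
\begin{equation}\label{eq:exit}
a\text{ is an exit at }x\iff xa\in\Omega.
\end{equation}
Indeed, $a\inv$ is an exit at $xa$, because $x$ has an exit other than
$a$; and $xa$ has an exit other than $a\inv$ exactly when $a$ is an
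exit at $x$. Hence $i(S)$ is the index defined in
\cite[Section~2.3]{ch}.

\begin{thm}\label{thm:si}
Let $S$ be a system of isometries with independent generators on a
separable forest, and let $\Gamma$ be its graph. Then
$i(S)\leq i(\Gamma)$.
\end{thm}

We fix such a system $S=(F,A)$ for the next two sections.

\section{Points with three exits}\label{sec:generic}

\begin{prop}\label{prop:generic}
In every segment $I$ of $F$, the points with at least three exits form
a set of Lebesgue measure zero.
\end{prop}

\subsection{Returning to a finite forest}

For each letter $a$ choose a point $p_a\in\dom(a)$, in such a way that
$p_aa=p_{a\inv}$. In each tree of $F$, take the convex hull of the
points $p_a$ and of the endpoints of $I$ that lie in that tree. Let
$J$ be the union of these hulls. It contains $I$ and has finite
length.

\begin{lem}\label{lem:return}
Let $w$ be a non-empty finite word. A segment of $F$ contains at most
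two points $x$ such that
\begin{enumerate}
\item some infinite word with prefix $w$ is defined at $x$, and
\item no finite word with prefix $w$ sends $x$ into $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that there are three, with $x$ between $x'$ and $x''$. Let $c$
be the last letter of $w$. Since $xw\in[x'w,x''w]$, we have
$xw\in[yw,p_{c\inv}]$ for $y=x'$ or $y=x''$. Let $Y$ be an infinite
word with prefix $w$ defined at $y$. We show by induction that every
prefix $u$ of $Y$ with $|u|\geq|w|$ is defined at $x$, and that
\[
xu\in[yu,p_{b\inv}],\qquad\text{where $b$ is the last letter of $u$.}
\]
This holds for $u=w$. Assume it for $u$, and let $a$ be the next
letter of $Y$. By (2), the point $xu$ is not on the segment
$[p_a,p_{b\inv}]\subseteq J$. Therefore it is on $[yu,p_a]$, which is
contained in $\dom(a)$. Applying $a$ gives $xua\in[yua,p_{a\inv}]$, as
required.

Thus $Y$ is defined at both $x$ and $y$, which contradicts the
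independence of the generators.
\end{proof}

\subsection{Counting trifurcations}

\begin{lem}\label{lem:trifurcation}
Let $m\geq1$. In a finite simplicial tree with $n$ marked vertices,
there are at most $n/m$ vertices from which three branches issue that
each contain at least $m$ marked vertices.
\end{lem}

\begin{proof}
Suppose that there are $t\geq1$ such vertices. The edges having at
least $m$ marked vertices on each side form a subtree, in which these
$t$ vertices have valence at least three. So this subtree has more
than $t$ terminal vertices. At least $m$ marked vertices project onto
each of them, and hence $n\geq mt$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}

Write $J$ as a union of segments $J_1,\dots,J_r$, possibly reduced to
points, any two of which meet at most in a common endpoint. Let
$\lambda$ be the Lebesgue measure on $J$. Fix $m\geq1$ and $\delta>0$.

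Consider the graph whose vertices are the segments $\sigma$ of length
$2\delta$ in $F$, with an edge from $\sigma$ to $\sigma a$ whenever
$a\in A$ and $\sigma\subseteq\dom(a)$. Reduced paths from $\sigma$
correspond to words defined on the whole of $\sigma$, so no reduced
path is infinite. In particular there is no cycle, and by K\"onig's
lemma every component is a finite tree.

Mark the vertices $\sigma$ that are contained in some $J_k$. A marked
segment is determined by its midpoint $x$, and we denote it by
$\sigma_x$. Let $M\subseteq J$ be the set of these midpoints. For a
finite word $u$, possibly empty, put
\[
M_u=\{x\in M\mid u\text{ is defined on }\sigma_x
\text{ and }\sigma_xu\text{ is marked}\}.
\]
This is a finite union of intervals, which $u$ maps isometrically onto
$M_{u\inv}$. For $x\in M$, the number $n(x)$ of words $u$ with
$x\in M_u$ is the number of marked vertices in the component of
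$\sigma_x$. So $1\leq n(x)<\infty$, and $n(xu)=n(x)$ for $x\in M_u$.

Let $B_\delta$ be the Borel set of those $x\in M$ for which there are
three distinct letters, each of which begins at least $m$ words $u$
with $x\in M_u$. By Lemma~\ref{lem:trifurcation}, the component of
$\sigma_y$ contains at most $n(y)/m$ vertices $\sigma_x$ with
$x\in B_\delta$. The change of variable $y=xu$ in each term below
therefore gives
\begin{equation}\label{eq:transport}
\lambda(B_\delta)
=\sum_u\int_{M_u\cap B_\delta}\frac{dx}{n(x)}
=\int_M\frac{\#\{u\mid y\in M_{u\inv},\ yu\inv\in B_\delta\}}{n(y)}\,dy
\leq\frac{\lambda(J)}{m}.
\end{equation}
The sets $B_\delta$ increase as $\delta$ decreases to $0$, so their
union satisfies the same bound.

Now discard from $J$ the points that satisfy (1) and (2) of
Lemma~\ref{lem:return} for some $w$, and the endpoints of all the
intervals $\{y\in J_k\mid yu\in J_l\}$. Only countably many points are
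discarded. Let $x$ be a remaining point, and let $a$ be an exit at
$x$. Condition (1) holds for arbitrarily long words $w$ beginning with
$a$, and (2) fails for each of them. So infinitely many words $u$
beginning with $a$ send $x$ into $J$. For each such $u$, the point $x$
is interior to one of the above intervals, and thus $x\in M_u$ once
$\delta$ is small enough. If $x$ has three exits, it follows that
$x\in B_\delta$ for small $\delta$.

The points of $J$ with at least three exits thus have outer measure at
most $\lambda(J)/m$, and $m$ is arbitrary. \qed

\section{Bounding the index of a system of isometries}\label{sec:count}

\subsection{Cutting the forest}

A \textbf{cut set} is a finite subset $W$ of $F\smallsetminus\Omega$
containing no branch point. The space $F\smallsetminus W$ then has
finitely many components, all convex, which we call \textbf{pieces}.

We define a finite graph $\Gamma_W$. Its vertices are the pieces that
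meet $\Omega$. Its oriented edges are the triples $(C,a,C')$ such that
the letter $a$ sends some point of $C\cap\Omega$ into $C'\cap\Omega$.
Such an edge goes from $C$ to $C'$, and its reverse is $(C',a\inv,C)$.
The \textbf{base} of the oriented edge $(C,a,C')$ is the convex set
\[
\{x\in C\cap\dom(a)\mid xa\in C'\}.
\]
Two observations will be used repeatedly.
\begin{enumerate}
\item[(a)] By \eqref{eq:exit}, a point $x\in\Omega$ lies in the bases
of at least $e(x)$ oriented edges. In particular, all vertices of
$\Gamma_W$ have valence at least two.
\item[(b)] For any $x\in F$, the number of oriented edges whose base
contains $x$ is at most the number of letters $a$ such that $xa$ is
defined and $xa\notin W$.
\end{enumerate}
The graph $\Gamma_\emptyset$ is a subgraph of $\Gamma$, so
$i(\Gamma_\emptyset)\leq i(\Gamma)$.

\begin{lem}\label{lem:onecut}
Let $W$ and $W'=W\cup\{p\}$ be cut sets. If $p$ lies in the base of at
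most one oriented edge of $\Gamma_W$, then
$i(\Gamma_{W'})\leq i(\Gamma_W)$.
\end{lem}

\begin{proof}
Inclusion of pieces defines a map $\Gamma_{W'}\to\Gamma_W$ which is
onto on vertices and on edges. If it is injective on edges, we are
done by \eqref{eq:graphindex}.

Otherwise, let $\varepsilon=(C,a,C')$ be an edge with several
preimages. Two of these come from points $x,y\in C\cap\Omega$ with
$xa,ya\in C'\cap\Omega$, and $p$ lies on $[x,y]$ or on $[xa,ya]$.
Reversing $\varepsilon$ if necessary, we have $p\in[x,y]$. Then the
vertex $C$ has two preimages, and $p$ is in the base of $\varepsilon$.

By hypothesis, $p$ is in the base of no other oriented edge. So
$\varepsilon$ and its reverse are the only oriented edges with several
preimages. Moreover $p$ is not in the base of the reverse of
$\varepsilon$, so all preimages of $\varepsilon$ end at the same
vertex, and there are exactly two of them. Thus $\Gamma_{W'}$ has two
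more oriented edges and one more vertex than $\Gamma_W$, and the
indices are equal.
\end{proof}

\subsection{Removing finite branches}

A point is \textbf{ordinary} if no finite word, empty or not, sends it
to a branch point. All but countably many points of $F$ are ordinary.

\begin{lem}\label{lem:branches}
For every finite set $Z$ of ordinary points, there is a cut set $W$
such that $i(\Gamma_W)\leq i(\Gamma)$ and each $z\in Z$ lies in the
bases of at most $e(z)$ oriented edges of $\Gamma_W$.
\end{lem}

\begin{proof}
Consider the pairs $(z,u)$, where $z\in Z$ and $u$ is a non-empty
finite word defined at $z$ whose first letter is not an exit at $z$.
By K\"onig's lemma there are finitely many such pairs. Let $W$ be the
set of the corresponding points $zu$. None of them is a branch point.
None is in $\Omega$, since the only possible exit at $zu$ is the
inverse of the last letter of $u$. So $W$ is a cut set.

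Starting from the empty set, add the points $zu$ one at a time, taking
the pairs with the longest words first and skipping repeated points.
Consider the moment at which $p=zu$ is added. If a letter $a$ is
defined at $p$ and is not the inverse of the last letter of $u$, then
$(z,ua)$ is an earlier pair, so $pa$ has already been added. By (b),
Lemma~\ref{lem:onecut} applies at every step, and
$i(\Gamma_W)\leq i(\Gamma_\emptyset)\leq i(\Gamma)$.

Finally, if a letter $a$ is defined at $z\in Z$ and is not an exit at
$z$, then $za\in W$. The last assertion follows from (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:si}}

Let $\Sigma$ be a finite subset of $\Omega$. We must show that
$\sum_{x\in\Sigma}(e(x)-2)\leq i(\Gamma)$.

Let $H$ be the union of all segments with both endpoints in $\Sigma$.
We view $H$ as a finite simplicial forest, whose vertices are the
points of $\Sigma$ and the branch points of $H$. By
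Proposition~\ref{prop:generic}, we can choose in the interior of each
edge of $H$ an ordinary point with at most two exits. Let $Z$ be the
set of chosen points, and let $W$ be given by
Lemma~\ref{lem:branches}. We claim that every vertex $C$ of $\Gamma_W$
satisfies
\begin{equation}\label{eq:local}
\sum_{x\in\Sigma\cap C}(e(x)-2)\leq\val(C)-2.
\end{equation}

If $\Sigma\cap C$ is empty, this follows from (a). Otherwise fix
$x_0\in\Sigma\cap C$, and let $E_{x_0}$ be the set of oriented edges
whose base contains $x_0$. For every other $x\in\Sigma\cap C$, let
$z_x$ be the point of $Z$ on the first edge of the path $[x,x_0]$ in
$H$, and let $E_x$ be the set of oriented edges whose base contains
$x$ but not $z_x$. All these oriented edges start at $C$. By (a) and
the choice of $W$,
\[
\#E_{x_0}\geq e(x_0),\qquad \#E_x\geq e(x)-2\quad\text{for }x\neq x_0.
\]

These sets are pairwise disjoint. Indeed, let $x\neq y$ be in
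$\Sigma\cap C$. The centre of the triple $x,y,x_0$ is a vertex of $H$
and differs from one of $x,y$, say from $x$. Then $x\neq x_0$ and
$z_x\in[x,y]$. A base that contains $x$ and $y$ contains $z_x$ by
convexity, so $E_x\cap E_y=\emptyset$. Adding the cardinalities of the
sets $E_x$ proves \eqref{eq:local}.

Summing \eqref{eq:local} over the vertices of $\Gamma_W$ gives
\[
\sum_{x\in\Sigma}(e(x)-2)\leq i(\Gamma_W)\leq i(\Gamma),
\]
which proves the theorem. \qed

\section{Trees}\label{sec:trees}

From now on, $\FN$ acts on the $\R$-tree $T$ by isometries, and the
action is minimal, very small and has dense orbits. Since orbits are
countable, $\bar T$ is separable.

\subsection{The map $\CQ$}

A \textbf{direction} of $\hat T=\bar T\cup\partial T$ is a connected
component of the complement of a point. Directions are convex, and
they generate the \textbf{observers' topology} on $\hat T$. The map
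$\CQ:\partial\FN\to\hat T$ is the extension to the boundary, for this
topology, of any orbit map $g\mapsto gP$ with $P\in T$. We use the
following facts, due to Levitt and Lustig \cite{ll} except for
continuity, which is proved in \cite[Section~2]{obs}.

\begin{prop}[\cite{ll,obs}]\label{prop:Q}
The map $\CQ$ is equivariant, surjective, and continuous for the
observers' topology. Each point of $\partial T$ has a single preimage.
\end{prop}

\subsection{The $\CQ$-index}\label{sec:Qindex}

For $P\in\hat T$, let $\partial\Stab(P)\subseteq\partial\FN$ be the
set of accumulation points of the stabilizer of $P$, and let
$\CQ_r\inv(P)=\CQ\inv(P)\smallsetminus\partial\Stab(P)$. Following
\cite[Section~5.2]{ch}, the \textbf{$\CQ$-index} of $P$ and that of
$T$ are
\begin{align*}
\iq(P)&=\#\big(\CQ_r\inv(P)/\Stab(P)\big)+2\rank(\Stab(P))-2,\\
\iq(T)&=\sum_{[P]\in\hat T/\FN}\max(0,\iq(P)).
\end{align*}

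\begin{thm}\label{thm:iq}
If the action of $\FN$ on the $\R$-tree $T$ is isometric, minimal and
very small, and has dense orbits, then
\[
\iq(T)\leq 2N-2.
\]
\end{thm}

\subsection{A system of isometries on $\bar T$}\label{sec:treesystem}

Fix a basis of $\FN$, and identify $\partial\FN$ with the set of
infinite words. For a non-empty finite word $u$, let $\Cyl(u)$ be the
set of infinite words with prefix $u$, and put
\[
L_u=\CQ(\Cyl(u))\cap\CQ(\partial\FN\smallsetminus\Cyl(u)).
\]
Points of $L_u$ have at least two preimages, so $L_u\subseteq\bar T$.
For a letter $a$, equivariance gives $a\inv L_a=L_{a\inv}$, and
$uL_a=L_{ua}$ whenever $ua$ is reduced.

Hence each basis element $a$ with $L_a\neq\emptyset$ defines an
isometry between convex hulls
\[
\conv(L_a)\to\conv(L_{a\inv}),\qquad P\mapsto Pa=a\inv P.
\]
These isometries form a system $S$ on $\bar T$. Its graph has one
vertex and at most $N$ edges, so its index is at most $2N-2$. An
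infinite word $X$, with prefixes $u_1,u_2,\dots$, is defined at $P$ if
and only if $P\in\conv(L_{u_n})$ for all $n\geq1$.

\begin{lem}\label{lem:coding}
The system $S$ has independent generators. A point $P\in\hat T$ is in
its limit set $\Omega$ if and only if the words in $\CQ\inv(P)$ have
at least two different first letters. In that case, these first
letters are exactly the exits at $P$.
\end{lem}

\begin{proof}
We first show that if $X$ is defined at $P$, then $\CQ(X)=P$. If not,
let $U$ be the component of $\hat T\smallsetminus\{P\}$ containing
$\CQ(X)$. By continuity, $U$ contains $\CQ(\Cyl(u_n))$ for large $n$.
Being convex, it contains $\conv(L_{u_n})$, and hence $P$, which is
absurd. So the generators are independent, and every exit at $P$ is
the first letter of a word in $\CQ\inv(P)$.

Conversely, suppose that $\CQ\inv(P)$ contains words with different
first letters, and let $X\in\CQ\inv(P)$. Some word of this fibre lies
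outside $\Cyl(u_1)$, so $P\in L_{u_n}$ for all $n\geq1$. Thus $X$ is
defined at $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iq}}

By Theorem~\ref{thm:si} and Lemma~\ref{lem:coding}, we have
$i(S)\leq 2N-2$. It is therefore enough to prove, for each
$P\in\hat T$, that
\begin{equation}\label{eq:orbit}
\iq(P)\leq\sum_{x\in\Omega\cap\FN P}(e(x)-2),
\end{equation}
since the right-hand sides are non-negative and add up to $i(S)$ over
the orbits. This is the usual comparison between valences, ends and
rank in a graph, as in \cite[Section~2.4]{ch}. Write $G=\Stab(P)$.

If $\CQ\inv(P)$ is a single point $X$, then $G$ fixes $X$. Either $G$
is trivial and $\iq(P)=-1$, or $G$ is infinite cyclic,
$X\in\partial G$ and $\iq(P)=0$. In both cases \eqref{eq:orbit} holds.

Otherwise, let $Y$ be the subtree of the Cayley tree of $\FN$ formed
by the lines with both ends in $\CQ\inv(P)$. By equivariance and
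Lemma~\ref{lem:coding}, an element $g$ is a vertex of $Y$ if and only
if $g\inv P\in\Omega$, and then its valence in $Y$ is $e(g\inv P)$.
The group $G$ acts freely on $Y$, and $Gg\mapsto g\inv P$ identifies
the vertices of $Y/G$ with $\Omega\cap\FN P$. So the right-hand side
of \eqref{eq:orbit} is the sum of $\val-2$ over the vertices of $Y/G$.

This sum is finite and all valences are at least two, so all but
finitely many are equal to two. Consequently $Y/G$ consists of a
finite connected graph $\Delta$ with finitely many rays attached, say
$r$ of them. Since $\pi_1(\Delta)\cong G$, the sum equals
\[
r+2\rank(G)-2.
\]

Each $X\in\CQ\inv(P)$ is the end of a ray of $Y$ that starts above
$\Delta$. If the projection of this ray stays in $\Delta$, then the
ray stays at bounded distance from $G$, and $X\in\partial G$. If not,
a tail of the ray is a lift of one of the $r$ attached rays. Two lifts
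of the same ray differ by an element of $G$. Hence
$\#(\CQ_r\inv(P)/G)\leq r$, which proves \eqref{eq:orbit} and the
theorem. \qed

\end{document}
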